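\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{$Sp(2n,\re)$ electric-magnetic duality as {\em off-shell} symmetry:\\ how much Lorentz covariance can be kept manifest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $Sp(2n,\re)$ duality of $n$ Maxwell fields coupled to scalars is known to be a local symmetry of an action in which only the rotation subgroup of the Lorentz group is manifest. We determine how far this can be improved. The rotations may be replaced by any proper connected subgroup, including the four-parameter group $SIM(2)$. The whole Lorentz group can be kept, in a smooth action with Poincar\'e invariant ghost-free vacua, by adding auxiliary scalars with values in $U(n)/O(n)$. Our main theorem shows that this price cannot be lowered. In any local covariant action with finitely many fields, whatever its gauge symmetries and number of derivatives, a ghost-free vacuum singles out an electric frame, and the local dualities that leave the vacuum invariant lie in $O(n)$. For quadratic, deterministic vector actions with no additional scalar moduli, a duality group can act locally if and only if it preserves a Lagrangian subspace. The same argument proves that chiral $p$-forms have no ghost-free covariant quadratic action with finitely many fields.
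\end{abstract}

\section{Introduction}

\subsection{Twisted self-duality}

The equations of $n$ Maxwell fields coupled to neutral scalars $\varphi$ can be written in terms of a two-form $\F$ with values in $W=\re^{2n}$, which collects the field strengths and their duals \cite{CJ,GZ}:
\begin{equation}
d\F=0,\qquad \F=J(\varphi)*\F . \label{TSD}
\end{equation}
The space $W$ carries a symplectic form $\sigma$, and $J(\varphi)$ is a complex structure such that $G(\cdot,\cdot)=\sigma(\cdot,J\,\cdot)$ is symmetric and positive.\footnote{The signature is mostly plus and $\epsilon_{0123}=1$. We set $B_i=\frac12\epsilon_{ijk}\F_{jk}=(*\F)_{0i}$, so that (\ref{TSD}) gives $\F_{0i}=JB_i$ and $\dot{\mathbf B}=\nabla\times(J\mathbf B)$. ``Lorentz group'' means its identity component. ``Local'' means depending on finitely many derivatives of the fields, with no explicit dependence on the coordinates. The scalar manifold is connected.}

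A duality transformation consists of a matrix $g\in Sp(2n,\re)$, acting by $\F\to g\F$, and an isometry $\varphi\to g\varphi$ such that $J(g\varphi)=gJ(\varphi)g^{-1}$. Every $g$ occurs when the scalars parametrize $Sp(2n,\re)/U(n)$. In maximal supergravity the dualities form $E_{7,7}\subset Sp(56,\re)$.

\subsection{Invariance of the action}

Deser and Teitelboim proved that duality rotations leave the free Maxwell action invariant \cite{DT}. Bunster and Henneaux \cite{BH} extended this to $Sp(2n,\re)$ by bringing the vector action to the form
\begin{equation}
S^{\rm inv}=\frac12\int d^4x\left(\sigma_{MN}\,\mathbf B^M\cdot\dot{\mathbf A}^N-G_{MN}(\varphi)\,\mathbf B^M\cdot\mathbf B^N\right),\qquad \mathbf B^M=\nabla\times\mathbf A^M \label{BHaction}
\end{equation}
(see also \cite{Zw,SS,Hillmann}). Here duality acts locally, but only three of the six Lorentz generators are manifest.

To return to the usual covariant action one chooses an {\em electric frame}. By this we mean a Lagrangian subspace $L\subset W$, that is, an $n$-dimensional subspace on which $\sigma$ vanishes. The frames form the manifold $U(n)/O(n)$. The dualities that preserve $L$ are called electric. They remain local in the usual action, while the others become non-local in space \cite{BH,HJLR}. This leaves open whether a covariant action with other fields could do better.

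\subsection{Covariant actions}

Several covariant actions are known for this problem and for the parallel problem of chiral $p$-forms (see \cite{EM} for a review). Each has a price.
\begin{itemize}
\item The action of Pasti, Sorokin and Tonin \cite{PST} contains a scalar whose gradient must not vanish, so it has no Poincar\'e invariant vacuum.
\item Its polynomial version \cite{Mk,AEM}, and Siegel's cubic action \cite{Siegel}, have too many modes when linearized about a Poincar\'e invariant configuration.
\item The actions of \cite{MWY,Berk} have infinitely many fields.
\item Sen's action \cite{Sen} and its recent extensions \cite{CMR} contain a decoupled field with a kinetic term of the wrong sign.
\end{itemize}
That some price must be paid has been believed since the work of Marcus and Schwarz on chiral forms \cite{MS}. Sen's free action is covariant and quadratic, so a statement valid for any field content must involve the spectrum. We know of no proof of such a statement that covers arbitrary auxiliary fields, gauge symmetries and numbers of derivatives. Nor do we know of a determination of the duality groups that escape it.

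\subsection{Results}

We shall establish the following.
\begin{enumerate}
\item[(I)] {\em For every proper connected subgroup of the Lorentz group there is a local action, equivalent to (\ref{TSD}) up to gauge transformations, in which that subgroup and all dualities are manifest.}
\item[(II)] {\em With auxiliary scalars in $U(n)/O(n)$, there is a smooth local action in which the whole Lorentz group and all dualities are manifest. It has Poincar\'e invariant ghost-free vacua and gives exactly the standard equations for $\F$ and $\varphi$.}
\item[(III)] {\em In any local covariant action with finitely many fields, a ghost-free vacuum that describes the $n$ photons determines a frame $L$. A local symmetry that implements $g$ and maps one such vacuum to another maps $L$ to $gL$. In particular, the dualities that leave a vacuum invariant lie in $O(n)$.}
\item[(IV)] {\em A group of dualities acts locally on some covariant vector action, in the sense of Subsection \ref{vector}, if and only if it preserves a Lagrangian subspace of $W$.}
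\end{enumerate}
The result of \cite{BH} is the case $SO(3)$ of (I). Statements (I) and (II) are short constructions, given in Section \ref{two}. The main results are (III) and (IV), which show that these constructions are optimal. They rest on a property of covariant actions proved in Section \ref{LR}. We apply it first to one Maxwell field and then to any number.

\section{Two manifestly duality-invariant actions}\label{two}

For $W$-valued two-forms, set $\la\alpha,\alpha'\ra=\sigma_{MN}\,\alpha^M\wedge\alpha'^N$ and $\Sigma=J*$. Then $\Sigma^2=1$, the pairing $\la\alpha,\alpha'\ra$ is antisymmetric, and $\la\alpha,\Sigma\alpha'\ra=G_{MN}\,\alpha^M\wedge*\alpha'^N$ is symmetric. The pairing therefore vanishes on each eigenspace of $\Sigma$. We write $\alpha_\pm=\frac12(1\pm\Sigma)\alpha$. The kinetic term of the scalars is invariant by itself and is left implicit.

\subsection{Any proper subgroup of the Lorentz group}

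Let $v\neq0$ be a constant one-form, {\em possibly null}. Let $A$ and $Q$ be $W$-valued one-forms, and consider
\begin{equation}
S_v=\int\left(-\tfrac14\la H,\Sigma H\ra+\tfrac12\la dA,v\wedge Q\ra\right),\qquad H=dA-v\wedge Q. \label{Sv}
\end{equation}
This is Mkrtchyan's action \cite{Mk}, with the gradient of his auxiliary scalar frozen to $v$ and with scalar couplings added (compare \cite{Arv} in two dimensions). The equivalence proofs in \cite{EM,AEM,Arv} require $v^2\neq0$. The one below does not.

The variation of (\ref{Sv}) is
\begin{equation}
\delta S_v=-\int\left(\la d\delta A,H_+\ra+\la v\wedge\delta Q,H_-\ra+\tfrac14\la H,\delta\Sigma\,H\ra\right), \label{varSv}
\end{equation}
so the equations for $A$ and $Q$ are $dH_+=0$ and $v\wedge H_-=0$. Hence $\F=H_+$ obeys (\ref{TSD}). By (\ref{varSv}), the action is invariant under
\begin{equation}
\delta A=d\epsilon_1+\epsilon_2\,v,\qquad \delta Q=-d\epsilon_2+\epsilon_3\,v+\gamma,\qquad\text{where}\quad \Sigma(v\wedge\gamma)=-v\wedge\gamma ,
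\end{equation}
and so is $\F$. The parameter $\gamma$ gives a new gauge symmetry when $v$ is null.

On a solution, $v\wedge H_-=0$ implies $H_-=v\wedge\gamma$ for some $\gamma$, so we may gauge $H_-$ to zero. Then $dH=v\wedge dQ=0$. Thus $Q$ is closed on the hyperplanes annihilated by $v$, and it can be removed with $\epsilon_2$ and $\epsilon_3$. We are left with $\F=dA$, which fixes $A$ up to $d\epsilon_1$. Conversely, every solution of (\ref{TSD}) arises in this way. In this gauge the source of the scalar equation is $-\frac14\la\F,\delta\Sigma\,\F\ra$, which is the same for every $v$.

For $v=dt$, put $\eta_i=H_{0i}$. The Lagrangian becomes
\[
\tfrac14G(\eta_i,\eta_i)-\tfrac12G(\eta_i,JB_i)-\tfrac14G(B_i,B_i)+\tfrac12\sigma(B_i,\dot A_i-\partial_iA_0),
\]
with $\mathbf B=\nabla\times\mathbf A$. Eliminating $\eta_i=JB_i$ gives (\ref{BHaction}).

The action (\ref{Sv}) is invariant under $(A,Q,\varphi)\to(gA,gQ,g\varphi)$. It is also invariant under every Lorentz transformation $\Lambda$ with $\Lambda^*v=\kappa v$, acting by $(A,Q,\varphi)\to(\Lambda^*A,\kappa\Lambda^*Q,\Lambda^*\varphi)$. For $v$ timelike, spacelike or null, these transformations include $SO(3)$, $SO_0(1,2)$ or the four-parameter group $SIM(2)$. Every proper connected subgroup of the Lorentz group is conjugate to a subgroup of one of these three \cite{PWZ}. This proves (I).

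\subsection{The whole Lorentz group}\label{frameaction}

We now let the frame be a scalar field $L(x)\in U(n)/O(n)$, in the manner of Stueckelberg. Since $L\cap JL=0$, the curvature of a $W$-valued one-form $A$ splits uniquely as
\begin{equation}
dA=\F+Y,\qquad \Sigma\F=\F,\qquad Y\ \text{takes its values in } L .
\end{equation}
The splitting is algebraic, and it is smooth in $L$ and $\varphi$. Take
\begin{equation}
S[A,L,\varphi]=-\tfrac12\int\la dA,\F\ra=-\tfrac12\int\la Y,\F\ra . \label{SL}
\end{equation}
This action is local and Lorentz invariant. Its Lagrangian is strictly invariant under $(A,L,\varphi)\to(gA,gL,g\varphi)$.

The pairing vanishes on $L$-valued forms as well as on twisted self-dual ones. A variation of $A$ therefore gives
\[
\delta\la Y,\F\ra=\la d\delta A,\F\ra+\la Y,d\delta A\ra=\la d\delta A,\,2\F-dA\ra ,
\]
and the equation for $A$ is $d\F=0$, {\em whatever the field $L(x)$ may be}.

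At fixed $A$ one has $\delta Y=-\delta\F$, whence $\delta\la Y,\F\ra=\la\F,\delta\F\ra-\la Y,\delta Y\ra$. If $\varphi$ is varied, the second term vanishes and $(\delta\F)_-=\frac12\delta\Sigma\,\F$. The source of the scalar equation is again $-\frac14\la\F,\delta\Sigma\,\F\ra$. If $L$ is varied, the first term vanishes and one gets a condition quadratic in $Y$, which holds for $Y=0$. So every solution yields a solution $(\F,\varphi)$ of the standard equations, and each of those is obtained with $Y=0$ and $L(x)$ arbitrary.

For constant $L$, choose a symplectic basis in which $\F=(F^I,\tilde F_I)$ and $L$ consists of the vectors whose first $n$ components vanish. Then $F^I=dA^I$, and up to a total derivative (\ref{SL}) is the usual second-order action $-\frac12\int F^I\wedge\tilde F_I$ of \cite{GZ}. The configurations with $A=0$ and constant $L$ and $\varphi$ are Poincar\'e invariant solutions. The quadratic action about them is the usual one, because $\delta L$ first enters at cubic order. This proves (II).

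The fields $L$ and $Y$ have no effect on $\F$ and $\varphi$, but we do not claim that they are pure gauge. In particular, the vacuum is degenerate and breaks $U(n)$ to $O(n)$. We shall now see that this cannot be avoided.

\section{Right-movers and left-movers of a covariant action}\label{LR}

\subsection{Ghost-free vacua}

Consider any local Poincar\'e invariant action for finitely many real tensor fields. Fermions may also be present, since they do not mix with the bosons at quadratic order. A {\em vacuum} is a Poincar\'e invariant solution near which the Lagrangian is smooth. The quadratic action for the fluctuations is $\frac12\int\Phi\cdot K\Phi$, where $K$ is a covariant differential operator with constant coefficients, of any order.

We need only the waves
\begin{equation}
\Phi=u\,e^{-i(ax^-+bx^+)},\qquad x^\pm=t\pm z .
\end{equation}
On these, $K$ acts as a polynomial matrix $K(a,b)$. For real $a$ and $b$ it is Hermitian, and its complex conjugate is $K(-a,-b)$. The generator $X$ of boosts along $z$ is diagonalizable on tensors, with {\em integer} eigenvalues. Boost invariance reads
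\begin{equation}
K(\lambda a,\lambda^{-1}b)=\lambda^{-X^T}K(a,b)\,\lambda^{-X}. \label{boost}
\end{equation}
Both sides are Laurent polynomials in $\lambda$, so this holds for every $\lambda\neq0$.

A right-mover is a vector $u$ with $K(1,0)u=0$, and a left-mover is a vector $w$ with $K(0,1)w=0$. Their energies are measured by the Hermitian forms\footnote{The averaged Lagrangian of the real wave is $\frac14u^\dagger Ku$, and its averaged energy density on shell is $\frac14\omega\,u^\dagger(\partial_\omega K)u$, with $\omega=a+b$. Since $u^\dagger\partial_aK(1,0)u=0$ by (\ref{boost}), this equals $\frac18h_r(u,u)$ for a right-mover.}
\begin{equation}
h_r(u,u')=u^\dagger\,\partial_bK(1,0)\,u',\qquad h_\ell(w,w')=w^\dagger\,\partial_aK(0,1)\,w' .
\end{equation}
A wave is {\em pure gauge} if its amplitude is the value of a polynomial $\zeta(a,b)$ with $K\zeta=0$ identically. Such waves have zero energy. We call the vacuum {\em ghost-free} if every right-mover and left-mover that is not pure gauge has positive energy. The spaces $P_r$ and $P_\ell$ of right-movers and left-movers modulo pure gauge are then finite-dimensional Hilbert spaces.

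Rotations about the $z$-axis commute with $K(a,b)$ and $X$. When discussing photons we therefore keep only the components of $\Phi$ with angular momentum $\pm1$ about that axis, and assume positivity only for those.

\subsection{A canonical map from right-movers to left-movers}

Call a rational function of a real variable $s$ {\em regular} if it has no pole at $s=0$. Two regular vectors $u(s)$ and $w(s)$ form a {\em matched pair} if $u(0)$ is a right-mover, $w(0)$ is a left-mover, and
\begin{equation}
K(1,s)\left(u(s)-s^{-X}w(s)\right)=0 . \label{match}
\end{equation}
We claim that {\em in a ghost-free vacuum, the rule $U[u(0)]=[w(0)]$ for matched pairs defines a unitary map $U$ from $P_r$ onto $P_\ell$.} The proof adapts the standard treatment of residue forms over a discrete valuation ring \cite{MH}.

Let $\mathcal E$ be the space of rational vectors $\psi(s)$, modulo those annihilated by $K(1,s)$. It carries the non-degenerate Hermitian form
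\begin{equation}
(\psi,\psi')=\psi^\dagger K(1,s)\,\psi' ,
\end{equation}
whose values are rational functions. Let $M_r\subset\mathcal E$ consist of the classes of regular vectors $u(s)$. Let $M_\ell$ consist of the classes of the vectors $s^{-X}w(s)$ with $w$ regular. These vectors are rational because $X$ has integer eigenvalues. By (\ref{boost}),
\begin{equation}
(s^{-X}w,\,s^{-X}w')=w^\dagger K(s,1)\,w' .
\end{equation}
The form is therefore regular on $M_r$ and on $M_\ell$, and what we prove about $M_r$ and right-movers holds also for $M_\ell$ and left-movers.

Both $M_r$ and $M_\ell$ are lattices, that is, finitely generated modules over the regular functions which span $\mathcal E$. The dual $M^\#$ of a lattice $M$ is the set of vectors whose product with every element of $M$ is regular. The regular functions form a principal ideal domain. Every lattice thus has a basis, and $M^{\#\#}=M$. In particular,
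\begin{equation}
\Gamma\equiv M_r^\#\cap M_\ell^\#=(M_r+M_\ell)^\#\qquad\text{obeys}\qquad \Gamma^\#=M_r+M_\ell . \label{Gamma}
\end{equation}

\subsubsection{Poles are simple}

Let $\psi\in M_r^\#$, which means that $K(1,s)\psi$ is regular. Write
\[
\psi=s^{-k}(u_0+su_1+\cdots),\qquad K(1,s)=K_0+sK_1+\cdots .
\]
If $k\geq2$, then $K_0u_0=0$ and $K_1u_0+K_0u_1=0$. Hence $h_r(u_0,u_0)=-u_0^\dagger K_0u_1=0$, and $u_0=\zeta(1,0)$ is pure gauge. Subtracting $s^{-k}\zeta(1,s)$ lowers $k$ without changing the class of $\psi$.

So $M_r^\#$ consists exactly of the classes $\psi=u(s)/s$ with $u$ regular and $u(0)$ a right-mover. For two such classes,
\begin{equation}
\mathop{\rm Res}_{s=0}\,(\psi,\psi')=h_r\big(u(0),u'(0)\big). \label{res}
\end{equation}
As $h_r$ is non-degenerate on $P_r$, this shows that $\pi_r\psi=[u(0)]$ is a well-defined map from $M_r^\#$ onto $P_r$. In the same way $M_\ell^\#$ consists of the classes $s^{-X}w(s)/s$, and $\pi_\ell\psi=[w(0)]$ maps it onto $P_\ell$.

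An element of $\Gamma$ has both representations, and these form a matched pair. Conversely, a matched pair gives an element of $\Gamma$. Computing the same residue in two ways, we find
\begin{equation}
h_r(\pi_r\psi,\pi_r\psi)=h_\ell(\pi_\ell\psi,\pi_\ell\psi),\qquad \psi\in\Gamma . \label{iso}
\end{equation}

\subsubsection{Every wave is matched}

Let $\psi\in M_r^\#$ be such that $\pi_r\psi$ is orthogonal to $\pi_r\Gamma$. The products of $\psi$ with elements of $\Gamma$ have at most simple poles, and by (\ref{res}) their residues vanish. Hence $\psi\in\Gamma^\#$, and (\ref{Gamma}) gives $\psi=m_r+m_\ell$ with $m_r\in M_r$ and $m_\ell\in M_\ell$.

Now $m_\ell=\psi-m_r$ belongs to $M_r^\#$, and $\pi_rm_\ell=\pi_r\psi$. But $(m_\ell,m_\ell)$ is regular. By (\ref{res}), $\pi_r\psi$ has zero norm, and so it vanishes.

Therefore $\pi_r\Gamma=P_r$, and likewise $\pi_\ell\Gamma=P_\ell$. By (\ref{iso}) and positivity, $U\pi_r\psi=\pi_\ell\psi$ is well defined and unitary. This proves the claim.

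\subsection{Local symmetries commute with $U$}\label{natural}

It is clear from (\ref{match}) that $U$ commutes with rotations about the $z$-axis.

Consider next two ghost-free vacua, with operators $K$ and $K'$. Let $D$ be a covariant differential operator with constant coefficients that maps solutions of $K\Phi=0$ to solutions of $K'\Phi=0$. Covariance gives $D(1,s)s^{-X}=s^{-X}D(s,1)$. So if $(u,w)$ is a matched pair for $K$, then $\big(D(1,s)u,\,D(s,1)w\big)$ is a matched pair for $K'$. In other words,
\begin{equation}
U'D=D\,U . \label{commute}
\end{equation}

Symmetries of the action provide operators that map solutions to solutions. Suppose that a local transformation with local inverse preserves the action and takes the first vacuum to the second. Its linearization obeys $D^\dagger K'D=K$, so that $K'D=(D^{-1})^\dagger K$. Similarly, the linearization of an infinitesimal symmetry that vanishes on the vacuum obeys $KD=-D^\dagger K$.

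\section{The case $n=1$}\label{none}

\subsection{The map $U$ on photons}

This subsection does not depend on the value of $n$. We say that a ghost-free vacuum {\em describes the $n$ photons} if there is a local covariant two-form $\F$ whose linearization identifies $P_r$ and $P_\ell$ with the corresponding plane waves of (\ref{TSD}), at some constant $\varphi$ and with the energy given by (\ref{BHaction}). We do not assume that any of the fields is a vector potential.

For a wave $\mathbf B=\mathbf b\,e^{-i(t\mp z)}$, the equations (\ref{TSD}) give $b_z=0$ and $b_x=\pm Jb_y$. The wave is thus labelled by
\begin{equation}
\beta=b_y\in W\otimes\mathbb C ,
\end{equation}
and its energy density is $\frac12G(\bar\beta,\beta)$. In terms of these labels $U$ becomes a matrix $C$, which is unitary with respect to $G$.

A rotation by $\pi/2$ about the $z$-axis replaces $b_y$ by $b_x$. It multiplies $\beta$ by $J$ on right-movers and by $-J$ on left-movers. Since it commutes with $U$,
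\begin{equation}
CJ=-JC . \label{anti}
\end{equation}
The reason is that $U$ reverses the momentum and keeps the angular momentum, and so it flips the helicity.

A local symmetry {\em implements} $g$ if its linearization $D$ multiplies by $g$ the field strength $\F$ of every linearized solution. We need not assume that $D$ is covariant. Indeed, the operators of bounded order that map solutions to solutions and implement $g$ form a Lorentz invariant affine subspace of a finite-dimensional representation. By complete reducibility, this subspace contains an invariant element if it is not empty. Applying (\ref{commute}) to that element gives
\begin{equation}
C'g=g\,C . \label{Cg}
\end{equation}
The same holds for infinitesimal symmetries, with $C'=C$ and $g$ in the Lie algebra.

\subsection{Duality rotations}

For $n=1$, the dualities that fix $\varphi$ are the rotations $g=e^{\alpha J}$. If such a rotation is implemented by a local symmetry that leaves the vacuum invariant, (\ref{anti}) and (\ref{Cg}) give $e^{2\alpha J}=1$. Only $g=\pm1$ survives, and the generator $J$ is excluded as well.

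The non-locality of the transformation of \cite{DT} is therefore not an accident of the Maxwell action. No finite set of covariant auxiliary fields removes it, as long as the vacuum is ghost-free, describes one photon, and is left invariant.

\section{The general case}

\subsection{Each vacuum selects an electric frame}

Two discrete symmetries of (\ref{match}) restrict $C$ further.

Let $\rho$ be the rotation by $\pi$ about the $y$-axis. It exchanges $a$ and $b$ and changes the sign of $X$. Applied to (\ref{match}) it gives $K(s,1)(\rho u-s^{X}\rho w)=0$, which by (\ref{boost}) means
\[
K(1,s)\left(\rho w-s^{-X}\rho u\right)=0 .
\]
So $(\rho w,\rho u)$ is a matched pair. As $\rho$ does not change $b_y$, we obtain $C^2=1$.

Next take $\lambda=-1$ in (\ref{boost}), as in the proof of the CPT theorem, and put $\tau=(-1)^X$. Complex conjugation of (\ref{match}) shows that $(\tau\bar u,\tau\bar w)$ is a matched pair. The field $B_y$ is a real combination of the components $\F_{\pm x}$, which have odd boost weight. The operation $u\to\tau\bar u$ therefore sends $\beta$ to $-\bar\beta$, for both directions of motion. Hence $C$ is real.

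Thus $C$ is a $G$-orthogonal involution of $W$. By (\ref{anti}), $J$ exchanges its two eigenspaces, which are $G$-orthogonal. It follows that
\begin{equation}
L=\ker(C-1)
\end{equation}
has dimension $n$, and that $\sigma(c,c')=-G(c,Jc')=0$ for $c,c'\in L$. So $L$ is a frame, and (\ref{Cg}) gives
\begin{equation}
L'=gL . \label{equiv}
\end{equation}
A duality that leaves the vacuum invariant preserves both $J$ and $L$. It is then determined by an orthogonal transformation of $L$, and lies in $O(n)\subset U(n)$. This proves (III).

As a check, consider the usual action. The transverse potentials $A^I_x$ and $A^I_y$ are boost invariant, so $U$ matches waves with equal potentials and reverses $B^I_y$. The image of $C+1$ thus consists of the vectors whose first $n$ components vanish. This is the frame from which the action was built.

\subsection{Consequences}

Suppose that the whole group $U(n)$ that fixes $\varphi$ is implemented locally. By (\ref{equiv}), the vacua with that value of $\varphi$ are mapped {\em onto} $U(n)/O(n)$. The vacuum degeneracy of (\ref{SL}) is therefore the smallest possible. It cannot be undone by a local transformation that leaves $\F$ unchanged, since (\ref{equiv}) applies also to $g=1$.

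In maximal supergravity, the subgroup $SU(8)\subset E_{7,7}$ acts on the photons of one helicity in the representation $\mathbf{28}$. This representation is not real, so its image lies in no $O(28)\subset U(28)$. No covariant action with finitely many fields can therefore realize $E_{7,7}$ locally and have an $SU(8)$-invariant ghost-free vacuum that describes the $28$ photons.

\subsection{Actions with no additional moduli}\label{vector}

In \cite{BH} the vector action is quadratic, and it is invariant for arbitrary configurations of the scalars. We now treat this setting completely. By a {\em covariant vector action} we mean a local Poincar\'e invariant action $\frac12\int\Phi\cdot K[\varphi]\Phi$ for finitely many tensor fields, with $\varphi(x)$ an arbitrary external field, together with a local covariant two-form $\F$ linear in $\Phi$. We require three properties.
\begin{enumerate}
\item[(i)] The field equations imply (\ref{TSD}), and $d\F$ equals a local covariant linear operator applied to $K[\varphi]\Phi$.
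\item[(ii)] For each constant $\varphi$, the vacuum $\Phi=0$ is ghost-free and describes the $n$ photons.
\item[(iii)] The theory reduced to fields $\varphi$, $\Phi$ that depend only on $t$ and $z$ is deterministic. That is, a solution that vanishes at early times is a gauge transformation $R[\varphi]\epsilon(t,z)$, where $R[\varphi]$ is a differential operator with $K[\varphi]R[\varphi]=0$.
\end{enumerate}
The usual action in any frame has these properties. By (ii), each constant $\varphi$ has a frame $L(\varphi)$. We shall show that $L(\varphi)$ does not depend on $\varphi$. Some condition like (iii) is needed for this, as one sees by putting an arbitrary function $L(\varphi)$ in (\ref{SL}).

All fields below depend only on $t$ and $z$. Fix $c\in W$ and set $f_\pm=\sigma(c,\F_{\pm y})$. By (i),
\begin{equation}
\partial_-f_+-\partial_+f_-=\mu[\varphi]\,K[\varphi]\,\Phi , \label{current}
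\end{equation}
where $\mu$ is a boost covariant row of differential operators. Let $\xi[\varphi]$ be the adjoint of $\mu$ applied to the constant function $1$. Integrating (\ref{current}) for $\Phi$ of compact support gives $K[\varphi]\xi[\varphi]=0$. Thus $\xi$ is the Noether symmetry associated with the conserved current $f$. In a region where $\varphi$ is constant, it is the constant vector $\xi(\varphi)=\mu(0,0)^T$, and $X\xi(\varphi)=0$.

\subsubsection{The frame and the trivial symmetries}

Let $\varphi$ be constant. Let $R(a,b)$ be a matrix whose columns generate the polynomial solutions of $K\zeta=0$. Call a polynomial vector $j(a,b)$ a {\em conserved source} if $j^\dagger R=0$. Since $K$ is Hermitian, this is equivalent to $j=K\eta$ with $\eta(a,b)$ rational. We first prove that
\begin{equation}
c\in L(\varphi)\quad\Longleftrightarrow\quad \xi(\varphi)\cdot j(0,0)=0\ \text{ for all conserved sources } j. \label{criterion}
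\end{equation}

Boosts act on conserved sources by $j\to\lambda^{X^T}j(\lambda a,\lambda^{-1}b)$, and they leave $\xi\cdot j(0,0)$ unchanged. We may thus restrict ourselves to boost invariant sources.

These correspond to elements of $\Gamma$. Given such a source, put $b=s/a$ in $j=K\eta$, with $a$ fixed and generic. By (\ref{boost}), one gets $j(1,s)=K(1,s)\psi$ with $\psi$ rational. Both $j(1,s)$ and $s^{-X^T}j(1,s)=j(s,1)$ are regular, so $\psi\in\Gamma$.

Conversely, let $\psi\in\Gamma$. Multiply it by a polynomial equal to $1$ at $s=0$ so that $k(s)=K(1,s)\psi$ is polynomial. This does not change $\pi_r\psi$. Because $s^{-X^T}k(s)$ is regular,
\[
j(a,b)=a^{-X^T}k(ab)=K(a,b)\,a^X\psi(ab)
\]
is a polynomial. It is a boost invariant conserved source.

For these sources $\mu(a,b)j(a,b)$ is a boost invariant polynomial, hence a function of $ab$. Its values at $(0,0)$ and $(1,0)$ agree, and (\ref{current}) gives
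\begin{equation}
\xi\cdot j(0,0)=-i\lim_{s\to0}\big(f_+(1,s)-s\,f_-(1,s)\big)\psi .
\end{equation}
The equations (\ref{TSD}) have no plane wave solutions with $s\neq0$. So $f_\pm(1,s)$ vanish on the kernel of $K(1,s)$, and we may use different representatives of $\psi$ in the two terms. In the first we take $\psi=s^{-X}w/s$ and use the covariance relation $f_+(1,s)s^{-X}=s\,f_+(s,1)$. In the second we take $\psi=u/s$. The limit is then $f_+(0,1)w(0)-f_-(1,0)u(0)$.

Now $f_+$ vanishes on right-movers, $f_-$ vanishes on left-movers, and $f_++f_-=\sigma(c,\F_{ty})=G(c,B_y)$. If $\beta$ labels $u(0)$, we therefore find
\begin{equation}
\xi\cdot j(0,0)=-i\,G\big(c,(C-1)\beta\big)=-i\,G\big((C-1)c,\beta\big).
\end{equation}
Every $\beta$ occurs, because $\pi_r\Gamma=P_r$. This proves (\ref{criterion}).

The criterion has two consequences.
\begin{enumerate}
\item[(a)] {\em If $c\in L(\varphi)$, then $\xi(\varphi)=R\epsilon$ for some smooth $\epsilon(t,z)$.} This follows from the Ehrenpreis--Malgrange theorem \cite{Hor}: a system $R\epsilon=\xi$ with constant coefficients and smooth $\xi$ has a smooth solution on $\re^2$ if $\xi$ is annihilated by every constant-coefficient operator $O$ with $OR=0$.
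\item[(b)] {\em If $\xi(\varphi)$ agrees on an open set with a compactly supported solution $\Psi$ of $K\Psi=0$, then $c\in L(\varphi)$.} Indeed, let $O$ be the operator with symbol $j^\dagger=\eta^\dagger K$. The Fourier transform of $O\Psi$ vanishes away from the poles of $\eta$, hence everywhere. So $O\Psi=0$, and $\xi\cdot j(0,0)=0$.
\end{enumerate}

\subsubsection{The frame is constant}

Take two values $\varphi_1$ and $\varphi_2$. Choose a smooth $\varphi(t,z)$ equal to $\varphi_1$ for $t^2+z^2\leq1$ and to $\varphi_2$ for $t^2+z^2\geq2$. Let $c\in L(\varphi_2)$. By (a), $\xi(\varphi_2)=R_2\epsilon$, where $R_2$ is the operator $R$ for $\varphi_2$. Let $\chi$ be a smooth function equal to $0$ for $t^2+z^2\leq3$ and to $1$ for $t^2+z^2\geq4$. Then
\[
\xi[\varphi]-R_2(\chi\epsilon)
\]
is a solution of compact support in the background $\varphi(t,z)$. By (iii) it equals $R[\varphi]\epsilon'$ for some $\epsilon'$.

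Cut off $\epsilon'$ inside the unit disc. This produces a compactly supported solution of the equations with constant $\varphi_1$, which agrees with $\xi(\varphi_1)$ near the origin. By (b), $c\in L(\varphi_1)$. The two frames have the same dimension, so $L(\varphi_1)=L(\varphi_2)\equiv L$.

By (\ref{equiv}), every locally implemented duality now obeys $gL=L$. Conversely, a group that preserves a Lagrangian subspace $L$ is a local symmetry of (\ref{SL}) with the frame frozen to $L$, which is the usual action. This proves (IV).

\section{Conclusions}

We have determined how much Lorentz covariance can accompany $Sp(2n,\re)$ as a local off-shell symmetry. Any proper connected subgroup can be kept manifest, and hence four generators instead of the three of (\ref{BHaction}). All six can be kept if the electric frame becomes a field, and every ghost-free vacuum of a covariant action selects such a frame. Without the extra moduli, the usual second-order actions already realize every duality group that a covariant vector action can realize locally.

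These statements are classical. They do not cover infinitely many fields, non-local actions, or actions with no Poincar\'e invariant vacuum.

The argument of Section \ref{LR} used only the $(t,z)$-plane, so it holds in any spacetime dimension $d$. Assume that all bosonic right-movers and left-movers have positive energy modulo pure gauge. For $d=2$, the map $U$ shows that there are equally many of each. For $d>2$, $U$ commutes with the transverse rotations $SO(d-2)$. Compose it with a rotation by $\pi$ in the $(x,z)$-plane, which maps $P_\ell$ back to $P_r$ and acts on the transverse space as a reflection. It follows that {\em the representation of $SO(d-2)$ carried by the massless bosons is equivalent to its mirror image.} This is a continuum, bosonic analogue of fermion doubling on the lattice \cite{NN}.

A chiral $2k$-form in $d=4k+2$ carries the self-dual $2k$-form representation of $SO(4k)$, whose mirror image is the inequivalent anti-self-dual one. So no local covariant action with finitely many fields has a ghost-free vacuum whose massless spectrum is that of a chiral boson, of the $(2,0)$ tensor multiplet, or of type IIB supergravity. This establishes the assertion of \cite{MS} for arbitrary auxiliary fields, gauge symmetries and numbers of derivatives. It also shows that a quadratic covariant action for a chiral form, such as Sen's, must either violate positivity or contain the form of opposite chirality.

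\end{document}
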